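\documentclass{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb{E}}

\title{Entropy, Growth and almost extremal generating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entropy \(h\), drift \(\ell\) and growth \(v\) of a random walk on a Cayley graph satisfy \(h\leq \ell v\). We study Vershik's problem of bringing the ratio \(h/\ell v\) close to \(1\) by changing the generating set. For symmetric walks with arbitrary positive weights on the generators we solve it for every finitely generated group: the supremum of the ratio is \(1\), unless all these walks have trivial Poisson boundary. For simple random walks we prove the same dichotomy for metabelian groups, and we show that every non-amenable group, with or without free subgroups, has generating sets \(S\) with \(h\geq(1-\varepsilon)\log|S|\). The last statement follows from an exact formula for the largest normalized R\'enyi entropy of every order above one.
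\end{abstract}

\section{Introduction}
Our aim in this paper is twofold. We first show that the fundamental inequality between entropy, drift and growth cannot be improved by a constant factor on any group where it is non-trivial. We then ask for more, namely that simple random walks should witness this, and prove that they do on all non-amenable groups and on all metabelian groups with a non-Liouville Cayley graph.

\subsection{Vershik's problem}
Let \(G\) be a finitely generated group. Call a probability measure \(\mu\) on \(G\) \emph{admissible} if it is symmetric and its support \(S\) is a finite generating set. Let \(X_n\) be the \(\mu\)-random walk. Its entropy and drift, and the growth of the Cayley graph on which it moves, are
\[
h(\mu)=\lim_n\frac{H(X_n)}{n},\qquad
\ell_S(\mu)=\lim_n\frac{\E|X_n|_S}{n},\qquad
v(S)=\lim_n\frac{\log\#\{g:|g|_S\leq n\}}{n}.
\]
The fundamental inequality of Guivarc'h \cite{Gui} says that
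\[
q(\mu):=\frac{h(\mu)}{\ell_S(\mu)\,v(S)}\leq 1 .
\]
We put \(q(\mu)=0\) when \(h(\mu)=0\), which happens exactly when the Poisson boundary is trivial \cite{Der,KV}. Such a walk is called \emph{Liouville}. The ratio \(q(\mu)\) measures, on the exponential scale, how much of the ball that the walk has reached is actually filled by it. Vershik \cite{Ver} proposed to compare the generating sets of a group by this ratio, and to look for the \emph{extremal} ones, for which it equals \(1\).

Free bases of free groups are extremal, and Mairesse and Math\'eus \cite{MM}, who allow weights on the generators, found extremal sets in free products of finite groups. But equality is rare. Gou\"ezel, Math\'eus and Maucourant \cite{GMM} proved that it never holds on a hyperbolic group which is not virtually free, and Dussaule and Gekhtman \cite{DG} extended this to many relatively hyperbolic groups. What one can hope for in general is therefore an asymptotic statement. Write \(u_S\) for the uniform measure on \(S\), and define
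\[
q^{*}(G)=\sup_{\mu}q(\mu),\qquad q(G)=\sup_S q(u_S).
\]
Here \(\mu\) runs over the admissible measures, and \(S\) over the finite symmetric generating sets with \(e\notin S\).

\begin{problem}\label{problem}
Which groups have almost extremal generating sets? Can \(q^*(G)\) or \(q(G)\) lie strictly between \(0\) and \(1\)?
\end{problem}

For \(q^*\) we have a complete answer.

\begin{thmx}[See Theorem \ref{thm weighted}]\label{thmA}
Let \(G\) be any finitely generated group. If some admissible measure on \(G\) is not Liouville then \(q^*(G)=1\). Otherwise \(q^*(G)=0\).
\end{thmx}

The closest earlier result is that of Blach\`ere, Ha\"issinsky and Mathieu \cite{BHM}: the entropy equals the drift in the Green metric. That metric is not a word metric, but it suggests using its balls as generating sets. What is needed then is a \textbf{symmetric} measure whose support is, up to a bounded neighborhood, such a ball, and whose entropy is still under control. Approximating a given measure does not suffice, since \(h\) is not lower semicontinuous in general \cite{Ers}.

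For uniform measures this difficulty is more serious, as there are no weights to adjust. We overcome it in two cases, by different methods.

\begin{thmx}[See Corollary \ref{cor nonamenable}]\label{thmB}
Let \(G\) be a finitely generated non-amenable group. For every \(\varepsilon>0\) there is a finite symmetric generating set \(S\) with
\begin{equation}\label{eq goal}
h(u_S)\geq(1-\varepsilon)\log|S| .
\end{equation}
In particular \(q(G)=1\).
\end{thmx}

Since \(\ell_S(u_S)\leq1\) and \(v(S)\leq\log|S|\), inequality \eqref{eq goal} gives \(q(u_S)\geq1-\varepsilon\). It also forces the drift to be at least \(1-\varepsilon\) and the growth to be at least \((1-\varepsilon)\log|S|\). So all three quantities are asymptotically those of a free group. When \(G\) contains a non-abelian free subgroup, Theorem \ref{thmB} follows easily from Kesten's computation of the spectral radius \cite{Kes}. Its point is that it also covers groups such as non-amenable torsion groups.

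\begin{thmx}[See Theorem \ref{thm metabelian}]\label{thmC}
Let \(G\) be a finitely generated metabelian group. If simple random walk on some Cayley graph of \(G\) is not Liouville, then for every \(\varepsilon>0\) some Cayley graph of \(G\) satisfies \eqref{eq goal}. In particular \(q(G)\in\{0,1\}\).
\end{thmx}

We do not determine \(q(G)\) for general amenable groups, see subsection \ref{subsection remaining}.

\subsection{R\'enyi entropies and the spectral exponent}
Theorem \ref{thmB} is proved by optimizing a quantity which, unlike the entropy, behaves well under perturbation. Let \(\rho(\mu)\) be the norm of convolution by \(\mu\) on \(\ell^2(G)\). The \emph{spectral exponent} of an infinite group \(G\) is
\[
\sigma(G)=\sup_A\frac{-\log\rho(u_A)}{\log|A|},
\]
where \(A\) runs over the finite symmetric subsets with \(|A|\geq2\). It lies in \([0,\frac12]\), and it is positive exactly when \(G\) is non-amenable. This exponent was studied by Thom \cite{Thom} and by Gerasimova, Gruber, Monod and Thom \cite{GGMT}. We show that it determines the largest normalized value of the asymptotic R\'enyi entropies \(h_\alpha\) of Golubeva, Pan and Tamuz \cite{GPT}.

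\begin{thmx}[See Theorem \ref{thm renyi}]\label{thmD}
For every infinite finitely generated group \(G\) and every \(1<\alpha<\infty\),
\[
\sup_S\frac{h_\alpha(u_S)}{\log|S|}=\min\Big\{1,\ \frac{\alpha}{\alpha-1}\,\sigma(G)\Big\},
\]
where \(S\) runs over the finite symmetric generating sets. Thus \(G\) is non-amenable if and only if this supremum is \(1\) for some \(\alpha>1\).
\end{thmx}

\section{Preliminaries}

\subsection{Entropy, drift and spectral radius}
From now on groups are infinite and finitely generated. (On finite groups all entropies vanish and there is nothing to prove.) Measures are identified with functions on the group. We write \(|\eta|\) for the total mass of \(\eta\geq0\), and \(\check\eta(g)=\eta(g^{-1})\). For a probability measure \(\mu\) and \(\alpha>1\) let
\[
H_\alpha(\mu)=-\frac{\alpha}{\alpha-1}\log\|\mu\|_\alpha,\qquad
h_\alpha(\mu)=\lim_n\frac{H_\alpha(\mu^{*n})}{n}.
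\]
Besides the fundamental inequality we use the following standard facts.
\begin{itemize}
\item \emph{Shannon's theorem} \cite{Der,KV}. If \(H(\mu)<\infty\), then \(-\frac1n\log\mu^{*n}(X_n)\to h(\mu)\) almost surely. A measure with finite first moment has finite entropy.
\item \emph{Kingman's theorem.} If \(\mu\) has finite first moment and \(S\) is any finite symmetric generating set, then \(|X_n|_S/n\to\ell_S(\mu)=\inf_n\E|X_n|_S/n\) almost surely.
\item \emph{Kesten's theorem} \cite{Kes}. If \(\mu\) is symmetric, then \(\rho(\mu)=\lim\mu^{*2n}(e)^{1/2n}\), and \(\rho(\mu)<1\) if and only if \(\supp\mu\) generates a non-amenable group.
\item If \(0\leq\eta\leq\eta'\) then \(\|\eta\|_2\leq\rho(\eta)\leq\rho(\eta')\). In particular \(\rho(u_A)\geq|A|^{-1/2}\).
\item For \(\eta,\eta'\geq0\) and \(\alpha\geq1\) one has \(\|\eta*\eta'\|_\alpha\geq\|\eta\|_\alpha\|\eta'\|_\alpha\). So the limit \(h_\alpha(\mu)\) exists. It is non-increasing in \(\alpha\), and \(h_\alpha(\mu)\leq h(\mu)\leq H(\mu)\leq\log|\supp\mu|\).
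\end{itemize}

\begin{notation}
For \(0<a<1\), the Abel sum of \(\mu\) is the probability measure \(\mu_a=(1-a)\sum_{n\geq0}a^n\mu^{*n}\).
\end{notation}
It is symmetric if \(\mu\) is, and it satisfies the resolvent identity (see e.g.\ \cite[Section 5]{SS})
\begin{equation}\label{eq resolvent}
\mu_a=(1-a)\delta_e+a\,\mu_a*\mu .
\end{equation}

\subsection{Stopping rules}
Stopping times may use independent auxiliary randomness. The two lemmas of this subsection are known, and we prove them in the form that we need. The first is a discrete Skorokhod embedding in the spirit of Rost \cite{Rost}.

\begin{lemma}\label{lem embedding}
Let \(\mu\) be admissible and let \(\eta\geq0\) be finitely supported. Suppose that
\[\nu:=\delta_e+\eta*\mu-\eta\]
is non-negative. Then there is a stopping time \(\tau\) for the \(\mu\)-walk such that \(\E\tau=|\eta|\) and \(X_\tau\) has law \(\nu\).
\end{lemma}
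\begin{proof}
Let \(\beta=\eta/(\eta+\nu)\), with \(0/0=0\). At each visit to a point \(x\), continue with probability \(\beta(x)\) and stop otherwise. Let \(\eta'(x)\) be the expected number of steps made from \(x\). Then \(\eta'\) is the least non-negative solution of \(\eta'=\beta\cdot(\delta_e+\eta'*\mu)\), and \(\eta\) is also a solution. So \(d=\eta-\eta'\) is non-negative, finitely supported, and \(d=\beta\cdot(d*\mu)\leq d*\mu\). Both \(d\) and \(d*\mu\) have the same mass, hence they are equal. The support of \(d\) is then a finite set closed under right multiplication by the generators, so it is empty. Therefore \(\E\tau=|\eta'|=|\eta|\), and the law of \(X_\tau\) is \((1-\beta)\cdot(\delta_e+\eta*\mu)=\nu\).
\end{proof}

In the second lemma equality holds for the entropy too, see \cite{HLT,For,Zhang}.

\begin{lemma}\label{lem time change}
Let \(\mu\) be admissible, let \(\tau\) be a stopping time with \(0<c=\E\tau<\infty\), and let \(\nu\) be the law of \(X_\tau\). Then \(\nu\) has finite first moment, \(\ell_S(\nu)=c\,\ell_S(\mu)\) for every finite symmetric generating set \(S\), and \(h(\nu)\geq c\,h(\mu)\).
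\end{lemma}
\begin{proof}
The first moment is finite since \(|X_\tau|_{\supp\mu}\leq\tau\). Repeating the rule gives stopping times \(\tau_k\) such that \((X_{\tau_k})_k\) is a \(\nu\)-walk and \(\tau_k/k\to c\) almost surely. This proves the formula for the drift.

For the entropy we may assume \(h(\mu)>0\). Fix \(0<\delta<\min\{c,h(\mu)\}\) and let \(B_k=\{g:\nu^{*k}(g)\geq e^{-k(h(\nu)+\delta)}\}\). Apply Shannon's theorem to both walks. With probability \(1-o(1)\) there is \(n\geq(c-\delta)k\), namely \(n=\tau_k\), such that \(X_n\in B_k\) and \(\mu^{*n}(X_n)\leq e^{-n(h(\mu)-\delta)}\). A union bound gives
\[
1-o(1)\leq e^{k(h(\nu)+\delta)}\sum_{n\geq(c-\delta)k}e^{-n(h(\mu)-\delta)} .
\]
Hence \(h(\nu)+\delta\geq(c-\delta)(h(\mu)-\delta)\). Let \(\delta\to0\).
\end{proof}

\section{Symmetric stopping rules and weighted walks}
The law of a stopped symmetric walk is usually not symmetric. The next proposition produces symmetric ones, supported essentially on any prescribed level set of an Abel sum. The idea is to perturb the lazy walk by a function to which the Laplacian has been applied on both sides.

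\begin{prop}\label{prop symmetric}
Let \(\mu\) be admissible and put \(\Sigma=\{e\}\cup\supp\mu\). Let \(0<a<1\), \(0<t\leq1-a\) and \(T=\{g:\mu_a(g)\geq t\}\). There is a stopping time \(\tau\) with \(\E\tau=\frac12\) such that the law \(\nu\) of \(X_\tau\) is admissible and
\[T\subset\supp\nu\subset\Sigma T\Sigma .\]
\end{prop}
\begin{proof}
The set \(T\) is finite, symmetric and contains \(e\). Let \(p\) be the least positive value of \(\mu\). Choose \(K>0\) with \(pa^{-K}\geq3\), and define the symmetric function
\[
\gamma=\frac18\Big(\frac{\mu_a}{\mu_a(e)}\Big)^{K}\mathbf 1_T .
\]
Let \(g\in T\setminus\{e\}\). By \eqref{eq resolvent} there is \(s\in\supp\mu\) with \(\mu_a(gs)\geq\mu_a(g)/a\). Then \(gs\in T\), and
\[(\gamma*\mu)(g)\geq p\,\gamma(gs)\geq3\gamma(g).\]
This proves the first of the following inequalities, and the second is its reflection:
\begin{equation}\label{eq gamma}
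\gamma\leq\tfrac13\,\gamma*\mu+\tfrac18\,\delta_e,\qquad
\gamma\leq\tfrac13\,\mu*\gamma+\tfrac18\,\delta_e .
\end{equation}
Write \(\Delta=\delta_e-\mu\) and set
\[
\nu=\tfrac12(\delta_e+\mu)+\Delta*\gamma*\Delta,\qquad
\eta=\tfrac12\delta_e-\Delta*\gamma .
\]
Then \(\nu\) is symmetric, is supported in \(\Sigma T\Sigma\), and equals \(\delta_e-\eta*\Delta\).

Convolve the first inequality in \eqref{eq gamma} by \(\mu\) on the left, and the second by \(\mu\) on the right. We find that each of \(\mu*\gamma\) and \(\gamma*\mu\) is at most \(\frac13\mu*\gamma*\mu+\frac18\mu\). Hence
\[
\nu=\tfrac12(\delta_e+\mu)+\gamma-\mu*\gamma-\gamma*\mu+\mu*\gamma*\mu\ \geq\ \tfrac12\delta_e+\tfrac14\mu+\gamma .
\]
So \(\nu\) is admissible and its support contains \(T\). By \eqref{eq gamma} we also have \(\eta=\frac12\delta_e-\gamma+\mu*\gamma\geq0\), and \(|\eta|=\frac12\). Lemma \ref{lem embedding} now provides \(\tau\).
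\end{proof}

We can now prove Theorem \ref{thmA}.

\begin{theorem}\label{thm weighted}
Let \(\mu\) be admissible with \(h(\mu)>0\), and let \(\varepsilon>0\). There is an admissible measure \(\nu\), obtained from \(\mu\) by a stopping time, with \(q(\nu)\geq1-\varepsilon\).
\end{theorem}
\begin{proof}
Write \(h=h(\mu)\), and keep the notation \(p,\Sigma\) from above. Fix \(0<a<1\) and \(\delta>0\). For large \(n\) apply Proposition \ref{prop symmetric} with
\[t=(1-a)\,a^n e^{-n(h+\delta)},\]
and let \(S=\supp\nu\). Since \(|T|\leq1/t\),
\begin{equation}\label{eq growth}
v(S)\leq\log|S|\leq n\big(h+\delta+\log(1/a)\big)+O(1)\qquad(n\to\infty).
\end{equation}

We next bound \(\ell_S(\mu)\). As \(\mu_a\geq(1-a)a^n\mu^{*n}\), Shannon's theorem gives \(X_n\in T\subset S\) with probability \(1-o(1)\). To handle the remaining event let \(m=\lfloor nh/\log(1/p)\rfloor\). Note that \(m\leq n\), because \(h\leq H(\mu)\leq\log(1/p)\). A product \(g\) of \(j\leq m\) elements of \(\supp\mu\) satisfies \(\mu_a(g)\geq(1-a)a^jp^j\geq t\), so it lies in \(S\). Hence always \(|X_n|_S\leq\lceil n/m\rceil=O(1)\). It follows that
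\begin{equation}\label{eq drift}
\ell_S(\mu)\leq\frac{\E|X_n|_S}{n}\leq\frac{1+o(1)}{n}.
\end{equation}
By Lemma \ref{lem time change}, \eqref{eq growth} and \eqref{eq drift},
\[
q(\nu)=\frac{h(\nu)}{\ell_S(\nu)v(S)}\geq\frac{h}{\ell_S(\mu)v(S)}\geq\frac{h}{h+\delta+\log(1/a)}-o(1).
\]
It remains to take \(\delta\) small, \(a\) close to \(1\), and then \(n\) large.
\end{proof}

\section{Non-amenable groups and Entropy}
Write \(\sigma=\sigma(G)\). In subsection \ref{subsection exponent} we assume that \(G\) is non-amenable, so that \(0<\sigma\leq\frac12\), and we put
\[\alpha_0=\frac1{1-\sigma}\in(1,2].\]

\subsection{The spectral exponent}\label{subsection exponent}
Both statements below are proved by cutting a convolution power into level sets. This device is due to Thom \cite{Thom}, and closely related \(\ell^p\)-estimates appear in \cite{GGMT}.

\begin{prop}\label{prop norm}
Every finitely supported symmetric probability measure \(\mu\) on \(G\) satisfies \(\|\mu\|_{\alpha_0}\leq\rho(\mu)\).
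\end{prop}
\begin{proof}
By the definition of \(\sigma\), every non-empty finite symmetric set \(A\) satisfies \(\rho(\mathbf 1_A)\geq|A|^{1-\sigma}\). (For \(|A|=1\) this is trivial.) Let \(t_1\geq\dots\geq t_N\) be the values of \(\mu\) on its support. The set \(A=\{\mu\geq t_j\}\) is symmetric, has at least \(j\) elements, and \(t_j\mathbf 1_A\leq\mu\). So \(t_j\,j^{1-\sigma}\leq\rho(\mu)\), and
\[
\|\mu\|_{\alpha_0}^{\alpha_0}\leq\rho(\mu)^{\alpha_0}\sum_{j\leq N}\frac1j\leq\rho(\mu)^{\alpha_0}(1+\log N).
\]
Apply this to \(\mu^{*n}\), whose support has at most \(N^n\) points:
\[
\|\mu\|_{\alpha_0}^{n}\leq\|\mu^{*n}\|_{\alpha_0}\leq\rho(\mu)^n(1+n\log N)^{1/\alpha_0}.
\]
Take \(n\)-th roots and let \(n\to\infty\).
\end{proof}

\begin{lemma}\label{lem generating}
For every \(\varepsilon>0\) there is a finite symmetric generating set \(S\), with \(e\notin S\), such that
\[-\log\rho(u_S)\geq(1-\varepsilon)\,\sigma\log|S| .\]
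\end{lemma}
\begin{proof}
We may assume \(\varepsilon<1\). Put \(\sigma'=(1-\varepsilon/2)\sigma\), and choose a finite symmetric set \(A\) with \(|A|\geq2\) and \(\rho(u_A)\leq|A|^{-\sigma'}\). The positive values of \(u_A^{*n}\) lie in \([|A|^{-n},1]\). Hence at most \(L=1+n\log_2|A|\) of the symmetric sets \(\{2^{-j-1}<u_A^{*n}\leq2^{-j}\}\) are non-empty, and one of them, say \(A_n\), has \(u_A^{*n}\)-measure at least \(1/L\). Then \(u_{A_n}\leq2L\,u_A^{*n}\), so
\[
\rho(u_{A_n})\leq2L|A|^{-n\sigma'},\qquad|A_n|\leq|A|^n .
\]
In particular \(|A_n|\to\infty\).

Fix a finite symmetric generating set \(F\) and let \(S_n=(A_n\cup F)\setminus\{e\}\). We have
\[\rho(\mathbf 1_{S_n})\leq\rho(\mathbf 1_{A_n})+|F|\leq(1+|F|)\rho(\mathbf 1_{A_n}),\]
and \(|S_n|\geq|A_n|/2\) for large \(n\). Therefore \(-\log\rho(u_{S_n})\geq n\sigma'\log|A|-O(\log n)\), while \(\log|S_n|\leq n\log|A|+O(1)\). Take \(S=S_n\) with \(n\) large.
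\end{proof}

\subsection{Maximizing entropy}
We come to Theorems \ref{thmD} and \ref{thmB}.

\begin{theorem}\label{thm renyi}
Let \(1<\alpha<\infty\) and \(\alpha'=\alpha/(\alpha-1)\). For every \(G\),
\[\sup_S \frac{h_\alpha(u_S)}{\log|S|}=\min\{1,\alpha'\sigma\},\]
where \(S\) runs over the finite symmetric generating sets. The supremum is the same if one requires \(e\notin S\).
\end{theorem}
\begin{proof}
We know that \(h_\alpha(u_S)\leq\log|S|\). Also \(\|u_S^{*2n}\|_\alpha\geq u_S^{*2n}(e)\), so Kesten's theorem gives
\[h_\alpha(u_S)\leq-\alpha'\log\rho(u_S)\leq\alpha'\sigma\log|S| .\]
This proves the upper bound, and with it the theorem when \(\sigma=0\).

Suppose \(\sigma>0\), and take \(S\) from Lemma \ref{lem generating}. If \(\alpha\geq\alpha_0\), then Proposition \ref{prop norm} gives
\[\|u_S^{*n}\|_\alpha\leq\|u_S^{*n}\|_{\alpha_0}\leq\rho(u_S)^n .\]
Hence \(h_\alpha(u_S)\geq-\alpha'\log\rho(u_S)\geq(1-\varepsilon)\alpha'\sigma\log|S|\). At \(\alpha=\alpha_0\) we have \(\alpha'\sigma=1\). So for \(\alpha\leq\alpha_0\) we get \(h_\alpha(u_S)\geq h_{\alpha_0}(u_S)\geq(1-\varepsilon)\log|S|\).
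\end{proof}

\begin{corollary}\label{cor nonamenable}
If \(G\) is non-amenable, then \(\sup_S h(u_S)/\log|S|=1\) and \(q(G)=1\).
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm renyi} with \(\alpha=\alpha_0\), and use \(h\geq h_{\alpha_0}\) and \(q(u_S)\geq h(u_S)/\log|S|\).
\end{proof}

\section{Application to metabelian groups}
On an amenable group the spectral radius gives no information, and we return to stopping rules. In this section \(G\) is metabelian, \(N=[G,G]\) and \(Q=G/N\). A bar denotes the image in \(Q\) of an element, a set or a measure. We fix a finite symmetric generating set \(\Sigma\) such that \(\mu=u_\Sigma\) has \(h(\mu)>0\). Then \(G\) is not virtually abelian, so both \(N\) and \(Q\) are infinite.

We shall replace a measure by a uniform one while keeping its image in \(Q\) \textbf{exactly} the same. This requires the weights of that image to have a denominator which is small compared with the entropy.

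\subsection{Measures with the same abelian image}

\begin{lemma}\label{lem comparison}
Let \(x,y\) be random elements of \(G\) with \(\bar x=\bar y\), whose laws \(\lambda,\lambda'\) have finite entropy. Then
\[h(\lambda')\geq h(\lambda)-H(\bar x,\,xy^{-1}).\]
\end{lemma}
\begin{proof}
Take independent copies \((x_i,y_i)\). Put \(z_i=x_iy_i^{-1}\in N\) and \(Y_i=y_1\cdots y_i\). Then
\[x_1\cdots x_k=\Big(\prod_{i=1}^kY_{i-1}z_iY_{i-1}^{-1}\Big)Y_k .\]
As \(N\) is abelian, conjugation by \(Y_{i-1}\) on \(N\) depends only on \(\bar x_1,\dots,\bar x_{i-1}\). So \(x_1\cdots x_k\) is a function of \(Y_k\) and of the pairs \((\bar x_i,z_i)\). Take entropies, divide by \(k\), and let \(k\to\infty\).
\end{proof}

\begin{lemma}\label{lem symmetrize}
Let \(\nu\) be a probability measure of finite entropy on \(G\) such that \(\bar\nu\) is symmetric. Then \(\lambda=\frac12(\nu+\check\nu)\) satisfies \(h(\lambda)\geq\frac12\big(h(\nu)-H(\bar\nu)\big)\).
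\end{lemma}
\begin{proof}
Write \(N\) additively and fix a section \(Q\to G\). Let \(x_1,\dots,x_k\) be independent with law \(\nu\), and let \(\omega=(\bar x_1,\dots,\bar x_k)\). Given \(\omega\), the formula in the previous proof identifies \(x_1\cdots x_k\) with a sum \(\sum_i\xi_i\) of independent elements of \(N\), where \(\xi_i\) is a function of \(x_i\) and \(\omega\).

Let \(I\) be an independent uniformly random subset of \(\{1,\dots,k\}\). The measures \(\nu\) and \(\check\nu\) have the same image in \(Q\). So we obtain \(k\) independent \(\lambda\)-distributed steps by keeping \(x_i\) for \(i\in I\), and replacing every other \(x_i\) by an independent sample of \(\check\nu\) conditioned on the coset \(\bar x_i\). Neither conditioning nor removing independent summands increases entropy. Hence
\[
H(\lambda^{*k})\geq H\Big(\sum_{i\in I}\xi_i\,\Big|\,\omega,I\Big)\geq\frac12H\Big(\sum_{i=1}^k\xi_i\,\Big|\,\omega\Big)\geq\frac12\big(H(\nu^{*k})-kH(\bar\nu)\big).
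\]
The middle inequality holds because \(I\) and its complement have the same law.
\end{proof}

\subsection{Rounding the Abel sum}

\begin{prop}\label{prop denominator}
There are a positive integer \(D\) and a symmetric probability measure \(\lambda\) of finite entropy on \(G\) such that:
\begin{enumerate}
\item \(\bar\lambda\) takes values in \(\frac1D\mathbb Z\) and is positive on \(\bar\Sigma\cup\{e\}\);
\item \(h(\lambda)>\log D\).
\end{enumerate}
\end{prop}
\begin{proof}
Let \(b\) be a large integer and \(a=b/(b+1)\). Let \(V\) be the size of the ball of radius \(b\) in \((Q,\bar\Sigma)\), and put \(L=(b+1)V\) and \(D=L|\Sigma|\). Since \(Q\) is abelian, \(\log D=O(\log b)\). Define functions on \(Q\) by
\[
\Gamma=b\,\bar\mu_a,\qquad
\eta=\frac1L\max\{0,\lfloor L\Gamma\rfloor-b\},\qquad
\theta=\delta_e+\eta*\bar\mu-\eta .
\]
The function \(\eta\) is symmetric and finitely supported, and \(L\eta>L\Gamma-b-1\) everywhere. The ball of radius \(b\) has \(\bar\mu_a\)-measure at least \(1-a^{b+1}\geq\frac12\). Summing over this ball gives \(|\eta|\geq b/2-1\).

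Let us check that \(\theta\geq0\). This is clear where \(\eta=0\). By \eqref{eq resolvent} we have \(\delta_e+\Gamma*\bar\mu=\Gamma+\Gamma/b\). At a point where \(\eta>0\) we have \(L\Gamma\geq b+1\), and so
\[
L(\delta_e+\eta*\bar\mu)>L\Gamma+\frac{L\Gamma}{b}-b-1>L\Gamma-b\geq L\eta .
\]
Thus \(\theta\geq0\), and \(\theta\) is positive on \(\supp\eta\) and on all its neighbors. As \(L\Gamma(e)\geq La=bV\geq b+1\), we have \(\eta(e)>0\). So \(\theta\) is positive on \(\bar\Sigma\cup\{e\}\). It takes values in \(\frac1D\mathbb Z\), and it is symmetric because \(Q\) is abelian.

Lemma \ref{lem embedding}, applied in \(Q\), gives a stopping time \(\tau\) with \(\E\tau=|\eta|\) for which \(\bar X_\tau\) has law \(\theta\). Let \(\nu\) be the law of \(X_\tau\) in \(G\), and let \(\lambda=\frac12(\nu+\check\nu)\). Then \(\bar\lambda=\theta\) and \(H(\theta)\leq\log D\). By Lemmas \ref{lem time change} and \ref{lem symmetrize},
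\[
h(\lambda)\geq\tfrac12\big((b/2-1)h(\mu)-\log D\big),
\]
which exceeds \(\log D\) when \(b\) is large.
\end{proof}

\subsection{Passing to a uniform measure}
The following is Theorem \ref{thmC}.

\begin{theorem}\label{thm metabelian}
For every \(\varepsilon>0\) there is a finite symmetric generating set \(S\) of \(G\), with \(e\notin S\), such that \(h(u_S)\geq(1-\varepsilon)\log|S|\).
\end{theorem}
\begin{proof}
Take \(\lambda\) and \(D\) from Proposition \ref{prop denominator}, write \(h=h(\lambda)\), and fix \(0<\delta<h/4\). We regard elements of \(Q\) as cosets of \(N\).

\medskip\noindent\underline{\emph{Step 1}}: \emph{A fixed generating set.}
There are finitely many cosets \(c\) with \(c=c^{-1}\). Each of them can be split into symmetric two-element sets, which we call \emph{pairs}, after deleting \(e\) and at most one involution. (A pair is either \(\{g,g^{-1}\}\) or a set of two involutions.) The undeleted elements of the cosets in \(\bar\Sigma\cup\{e\}\) generate \(G\), because a cofinite subset of the infinite group \(N\) generates \(N\). So they contain a finite symmetric generating set \(F\) which meets every coset \(c=c^{-1}\) in a union of pairs.

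\medskip\noindent\underline{\emph{Step 2}}: \emph{The set \(S\).}
Let \(n\) be large. Since \(h>\log D\), there is a multiple \(M\) of \(2D^n\) with
\[e^{n(h+2\delta)}\leq M\leq2e^{n(h+2\delta)} .\]
The numbers \(M_c=M\bar\lambda^{*n}(c)\) are even integers with sum \(M\), and \(M_c=M_{c^{-1}}\). For \(c\in\bar\Sigma\cup\{e\}\) we have \(M_c\geq M/D^n\geq|F|\).

Let \(Q_0=\bar\Sigma\cup\{c:c=c^{-1}\}\). Choose \(Q_+\subset Q\setminus Q_0\) containing exactly one of \(c,c^{-1}\) for every \(c\notin Q_0\), and put
\[
B=\big\{g:\ \bar g\in Q_+,\ \ e^{-n(h+\delta)}\leq\lambda^{*n}(g)\leq e^{-n(h-\delta)}\big\}.
\]
The set \(Q_0\) is finite and \(\bar\lambda\) generates the infinite group \(Q\), so \(\bar\lambda^{*n}(Q_0)\to0\). By Shannon's theorem and symmetry, \(\lambda^{*n}(B)\to\frac12\).

For \(g\in B\) let \(m(g)=\lfloor M\lambda^{*n}(g)\rfloor\). This is at most \(J=\lfloor2e^{3\delta n}\rfloor\). As \(N\) is infinite and \(B\) is finite, there are \(t_1,\dots,t_J\in N\) for which the sets \(t_jB\) are pairwise disjoint. Define
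\[S_+=\{t_jg:\ g\in B,\ 1\leq j\leq m(g)\}.\]
Then \(|S_+|/M\geq\lambda^{*n}(B)-|B|/M=\frac12-o(1)\).

The sets \(S_+\), \(S_+^{-1}\) and \(F\) lie over the disjoint sets \(Q_+\), \(Q_+^{-1}\) and \(Q_0\). Their union meets each coset \(c\) in at most \(M_c\) points. Enlarge this union to a symmetric set \(S\) which meets each \(c\) in exactly \(M_c\) points, adding whole pairs when \(c=c^{-1}\). Then \(S\) generates \(G\), \(e\notin S\), \(|S|=M\), and \(u_S\) has the same image in \(Q\) as \(\lambda^{*n}\).

\medskip\noindent\underline{\emph{Step 3}}: \emph{The entropy of \(u_S\).}
Let \(y\) be uniform on \(S\), and define \(x\) according to three cases.
\begin{itemize}
\item If \(y=t_jg\in S_+\), put \(x=g\).
\item If \(y=(t_jg)^{-1}\in S_+^{-1}\), put \(x=g^{-1}\).
\item On the remaining event \(R\), sample \(x\) from the non-negative measure
\[\lambda^{*n}-\frac1M\sum_{g\in B}m(g)(\delta_g+\delta_{g^{-1}}),\]
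conditioned on the coset \(\bar y\).
\end{itemize}
The measure in the third case gives each coset \(c\) the mass \(\mathbb P(R,\ \bar y=c)\). Hence \(x\) has law \(\lambda^{*n}\), and \(\bar x=\bar y\). Put \(\beta=\mathbb P(R)=o(1)\).

In the first case \(xy^{-1}=t_j^{-1}\), and in the second \(xy^{-1}=g^{-1}t_jg\). In both it is determined by \(j\) and \(\bar x\). Therefore
\[
H(\bar x,xy^{-1})\leq H(\bar x)+\log3+\log J+\beta\log M+\beta H(x\,|\,R).
\]
Here \(H(\bar x)=O(\log n)\), since \(\bar\lambda\) is finitely supported and \(Q\) is abelian. Conditioned on the complement of \(R\), every atom of \(x\) has mass at most \(e^{-n(h-\delta)}/(1-\beta)\). So
\[
\beta H(x\,|\,R)\leq H(\lambda^{*n})-(1-\beta)H(x\,|\,R^{c})\leq\delta n+o(n).
\]
Altogether \(H(\bar x,xy^{-1})\leq4\delta n+o(n)\). As \(h(\lambda^{*n})=nh\), Lemma \ref{lem comparison} gives
\[
\frac{h(u_S)}{\log|S|}\geq\frac{h-4\delta}{h+2\delta}-o(1).
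\]
Take \(\delta\) small and then \(n\) large.
\end{proof}

\section{Final remarks}

\subsection{Simple random walks on other amenable groups}\label{subsection remaining}
Theorem \ref{thmA} settles Problem \ref{problem} for \(q^*\). For \(q\), Theorems \ref{thmB} and \ref{thmC} show that a group with \(0<q(G)<1\) would have to be amenable and not metabelian. We do not know whether one exists. The main obstacle to treating all solvable groups by our method is Proposition \ref{prop denominator}. On a non-abelian quotient the rounded Abel sum gives a stopping law which need not be symmetric, while the symmetric laws of Proposition \ref{prop symmetric} have weights that are too small.

\subsection{The critical order}
By Theorem \ref{thmD}, the R\'enyi entropy of order \(\alpha>1\) can be made almost maximal exactly when \(\alpha\leq1/(1-\sigma(G))\). This threshold is \(1\) for amenable groups, and it is \(2\) for groups containing a non-abelian free subgroup. We do not know whether a value in between occurs. Theorem \ref{thmC}, applied to the non-Liouville group \(\mathbb Z/2\wr\mathbb Z^3\) \cite{KV}, shows that at order \(1\) itself almost maximal entropy no longer detects non-amenability.

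\end{document}
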